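\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\ii}{\mathfrak i}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ot}{\otimes}

\begin{document}
\begin{abstract}
We determine the structure of all Drinfeld orbifold algebras for finite
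groups acting faithfully on complex vector spaces. Each one is assembled
from commuting blocks by crossed products with an enveloping algebra and
a finite group. There are only four kinds of blocks: symplectic reflection
algebras, algebras defined by a potential in three variables, trigonometric
Cherednik algebras for the groups $G(m,m,n)$, and algebras finite over their
centers. For irreducible actions, we show that the linear part of the
relations splits into pieces of dimension at most six, apart from ordinary
Lie brackets and one series attached to alternating groups. The bound is
sharp. For primitive groups we give the complete list.
\end{abstract}
\title{The structure of Drinfeld orbifold algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A class of algebras defined by a Poincar\'e-Birkhoff-Witt property begins
as a system of equations, and one would like to know its solutions.
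For deformations of a polynomial ring, the equation is the Jacobi identity,
and its study is the structure theory of Lie algebras. When a finite group
acts, commutators may involve group elements as well, and graded Hecke
algebras and symplectic reflection algebras appear~\cite{Dr,EG}.
We ask what else can appear.

Let $V$ be a finite dimensional complex vector space and let $G$ be a finite
subgroup of $\GL(V)$. A linear map
$\kappa:V\wedge V\to(\CC\oplus V)\ot\CC G$ defines a filtered algebra
$$\cH_\kappa=T(V)\#G\,/\,(vw-wv-\kappa(v,w)\mid v,w\in V).$$
Following Shepler and Witherspoon~\cite{SW}, we call $\cH_\kappa$ a
{\bf Drinfeld orbifold algebra}, and $\kappa$ a {\bf PBW parameter}, if
$\gr\cH_\kappa=S(V)\#G$. It is a {\bf Drinfeld Hecke algebra} if the linear
part of $\kappa$ vanishes, and a {\bf Lie orbifold algebra} if that part is
supported on the identity of $G$.

Shepler and Witherspoon introduced these algebras to do for enveloping
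algebras what symplectic reflection algebras do for Weyl algebras. They
found the equations on $\kappa$ and offered them as a tool for
classification. Halbout, Oudom, and Tang~\cite{HOT} had studied the existence
of such algebras over the real numbers. For Drinfeld Hecke algebras the
equations are linear, and their solutions are known~\cite{Dr,EG,RS}.
In general the equations are quadratic. Foster-Greenwood and
Kriloff~\cite{FK1,FK2} analyzed them for the symmetric group acting on its
permutation representation and on doubled representations. We know of no
earlier structure theorem for arbitrary groups.

In this article, we prove such a theorem (Theorem~\ref{thm:main}).
Every Drinfeld orbifold algebra is an iterated crossed product
$$\big(B*\cU(\mathfrak l)\big)*(G/M),$$
where $\mathfrak l$ is an ordinary Lie algebra, $M$ is a normal subgroup of
$G$, and $B$ is a tensor product of {\bf blocks} with some central variables
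identified. Each block is one of the following:
\begin{itemize}
\item a symplectic reflection algebra over a polynomial ring;
\item an algebra given by a potential in three variables;
\item a trigonometric Cherednik algebra for a group $G(m,m,n)$;
\item a finite module over its center.
\end{itemize}
The first three kinds have explicit presentations. Thus a Lie bracket and
the group elements in the relations can interact in only a few ways.
In particular, Lie orbifold algebras are built from enveloping algebras,
Drinfeld Hecke algebras, and examples of dimension three
(Corollary~\ref{cor:loa}).

We then determine which irreducible groups admit anything beyond Drinfeld
Hecke algebras and the algebras $\cU(\g)\#G$. We show that the linear part
of $\kappa$ splits into conjugate pieces, and that a piece of dimension
$n\geq7$ belongs to a single series for the alternating group $\fA_{n+1}$
(Theorem~\ref{thm:irr}). Another piece exists in dimension six
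(Example~\ref{ex:six}). For primitive groups we classify all the algebras
(Theorem~\ref{thm:prim}): besides the alternating and symmetric series there
are exactly five exceptional families. For example, the simple group of
order $168$ acting on $\CC^3$ has a five-parameter family with relations
$$vw-wv=\sum_g\det(v,w,n_g)\,(a_gn_g+b_g)\,g,$$
where $g$ runs over the elements that fix a line $\CC n_g$ pointwise.

The structure theorem rests on the observation that an automorphism of a
Lie algebra which rotates a plane and fixes a complement determines an ideal
of dimension at most three. Its proof uses no classification of finite
groups. Sections~\ref{sec:irr} and~\ref{sec:prim} use the Shephard-Todd
classification and published results on finite groups, stated where needed.
We do not list the blocks of the fourth kind for reducible groups or for
imprimitive groups of small degree.

We work over $\CC$, and all group actions are faithful. We write ${}^gv$ for
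the action of $g$ on $v$.

\section{Parameters and Rotations}\label{sec:par}

We first recall the equations on $\kappa$ and extract the conditions we need.
Fix a $G$-invariant Hermitian form on $V$. For $g$ in $G$, put
$N_g=(1-g)V=(V^g)^\perp$ and call $\dim N_g$ the {\bf rank} of $g$.
A {\bf reflection} is an element of rank 1, and a vector spanning its space
$N_g$ is a {\bf root}. A {\bf rotation} is an element of rank 2 and
determinant 1. For each rotation $g$, choose an alternating form $\omega_g$
on $V$ with radical $V^g$.

Write $\kappa=\sum_g\kappa_g\,g=\kappa^L+\kappa^C$, where $\kappa^L$ has values
in $V\ot\CC G$ and $\kappa^C$ has values in $\CC G$. For a linear or constant
parameter $\alpha$ and a linear parameter $\beta$, set
\begin{align*}
(\alpha\circ\beta)_g(v_1,v_2,v_3)&=\sum_{\rm cyc}\sum_{h\in G}
 \alpha_{gh^{-1}}\big(v_1+{}^hv_1,\ \beta_h(v_2,v_3)\big),\\
(\partial\alpha)_g(v_1,v_2,v_3)&=\sum_{\rm cyc}\alpha_g(v_2,v_3)({}^gv_1-v_1)
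 \quad\text{in }S(V).
\end{align*}
We use four known facts.
\begin{itemize}
\item[(F1)] The map $\kappa$ is a PBW parameter if and only if it is
$G$-invariant and $\partial\kappa^L=0$,
$\kappa^L\circ\kappa^L=2\partial\kappa^C$, and $\kappa^C\circ\kappa^L=0$
\cite[Theorem~3.1]{SW}.
\item[(F2)] Up to filtered isomorphism, every Drinfeld orbifold algebra has a
{\bf normalized} parameter \cite[Theorem~7.2]{SW}, that is, one with
\begin{equation}\label{eq:norm}
\kappa^L=\pi+\lambda,\qquad \pi=\kappa_1^L,\qquad
\lambda=\sum_{g\text{ rotation}}(\omega_g\ot u_g)\,g,\qquad u_g\in V^g.
\end{equation}
Every such $\kappa^L$ satisfies $\partial\kappa^L=0$.
\item[(F3)] Let $a$ be constant and invariant, and let $g\ne1$. Then
$(\partial a)_g=0$ if and only if $a_g=0$, or $g$ is a rotation and
$a_g\in\CC\omega_g$ \cite[Section~1]{RS}.
\item[(F4)] Let $\lambda$ be invariant and as in~(\ref{eq:norm}). Then
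$\lambda\circ\lambda=2\partial b$ for an invariant constant $b$. Moreover,
$a\circ\lambda=0$ for each invariant constant $a$ with $a_1=0$ and
$\partial a=0$. This is the vanishing theorem for Gerstenhaber brackets
\cite[Theorem~9.2]{SW2}, written using \cite[Theorem~6.3]{SW}.
\end{itemize}

Let $\kappa$ be a normalized PBW parameter. Let $R^L$ be the set of rotations
with $u_g\neq0$, let $M^L$ be the group they generate, and let $R^C$ be the
set of $g\notin M^L$ with $\kappa_g^C\ne0$. For $v$ in $V^g$, the map
$\pi(v,\cdot)$ preserves $N_g$. Let $\theta_g(v)$ be its trace on $N_g$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] The map $\pi$ is a Lie bracket, and
$\lambda\circ\lambda=2\partial\kappa^C$.
\item[(b)] If $g\in R^L$ and $v\in V^g$, then $\pi(v,u_g)=\theta_g(v)u_g$.
\item[(c)] Each $g$ in $R^C$ is a rotation with $\theta_g=0$.
\end{itemize}
\end{lemma}
\begin{proof}
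By (F1) and (F4), the sum $\pi\circ\pi+\pi\circ\lambda+\lambda\circ\pi$ equals
$2\partial(\kappa^C-b)$, so its $g$-component has values in $N_g$. For $g=1$
this is the Jacobi identity. Let $g$ be a rotation, and take $x,y\in N_g$
with $\omega_g(x,y)=1$ and $v\in V^g$. The $g$-component vanishes when two
arguments lie in $V^g$, and its value on $(v,x,y)$ is
$2\pi(v,u_g)-2\theta_g(v)u_g$. This vector lies in $V^g\cap N_g=0$, which
proves (a) and (b).

Let $a$ be the part of $\kappa^C$ supported off $M^L$. The components of
(F1) off $M^L$ give $\partial a=0$ and $a\circ\kappa^L=0$. So $a$ is supported
on rotations by (F3), and $a\circ\pi=0$ by (F4). Finally,
\begin{equation}\label{eq:api}
(a\circ\pi)_g(v,x,y)=-2\theta_g(v)\,a_g(x,y),
\end{equation}
which gives (c).
\end{proof}

\section{Three Families of Examples}\label{sec:ex}

We now describe the algebras that occur in the structure theorem.
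In the first two examples, $P$ is a space of central variables on which $G$
acts trivially.

\begin{example}\label{ex:sra}
Let $G$ preserve a symplectic form $\omega$ on a space $E$, and let
$\omega_g$ agree with $\omega$ on $N_g$. Choose $t$ and a class function
$g\mapsto c_g$ with values in $\CC\oplus P$. The relations
$$[v,w]=t\,\omega(v,w)+\sum_{g\text{ rotation}}c_g\,\omega_g(v,w)\,g
\qquad(v,w\in E)$$
define a {\bf symplectic reflection algebra} over $S(P)$~\cite{EG}.
It is a Drinfeld orbifold algebra on $V=E\oplus P$.
\end{example}

\begin{example}\label{ex:pot}
Let $G\subset\SL(U)$, where $U$ has basis $x_1,x_2,x_3$. For each $g$ in $G$,
choose $q_g\in S(U^g\oplus P)$ of degree at most 2, with
${}^hq_g=q_{hgh^{-1}}$. The relations
$$[x_2,x_3]=\sum_{g\in G}\frac{\partial q_g}{\partial x_1}\,g$$
and their cyclic permutations define a {\bf potential algebra}
(compare~\cite{BT}). It has the PBW property: the Jacobi expression
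$\sum_{g,i}[x_i,(\partial q_g/\partial x_i)g]$ already vanishes in
$(T(U)\ot S(P))\#G$. Indeed, the term $g=1$ vanishes because the Hessian of
$q_1$ is symmetric, and the term for a rotation with axis $\CC n$ is
$[n,(\partial q_g/\partial n)g]=0$. The brackets on $U$ given by quadratic
forms $q_1$ in $S^2(U)$ are exactly the unimodular Lie brackets.
\end{example}

\begin{example}\label{ex:trig}
Let $m\ge1$ and $n\ge3$, and let $Y$ have basis $y_1,\dots,y_n$. The group
$G(m,m,n)$ is generated by the reflections $s_{ij}^\zeta$ that exchange $y_i$
and $\zeta y_j$, where $\zeta^m=1$. For $c$ in $\CC$, consider the commuting
Dunkl operators~\cite{DO}
$$D_i=\frac{\partial}{\partial y_i}
-c\sum_{j\ne i}\sum_\zeta\frac{1}{y_i-\zeta y_j}(1-s_{ij}^\zeta)$$
in the rational Cherednik algebra. Set $z_i=\frac12(y_iD_i+D_iy_i)$,
$\sigma_{ij}=\sum_\zeta s_{ij}^\zeta$, and $J_i=\sum_{j\neq i}\sigma_{ij}$.
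For $i\ne j$ we have $[D_i,y_i]=1-cJ_i$ and
$[D_i,y_j]=c\sum_\zeta\zeta^{-1}s_{ij}^\zeta$, and hence
$[y_iD_i,y_jD_j]=c(y_iD_i-y_jD_j)\sigma_{ij}$. It follows that
\begin{align*}
[z_i,y_j]&=\frac c2\sum_\zeta\zeta^{-1}(y_i+\zeta y_j)s_{ij}^\zeta,&
[y_i,y_j]&=0,\\
[z_i,y_i]&=y_i-\frac c2\sum_{j\ne i}\sum_\zeta(y_i+\zeta y_j)s_{ij}^\zeta,&
[z_i,z_j]&=\frac{c^2}4[J_i,J_j].
\end{align*}
Let $\ft$ be the span of the $z_i-z_j$. We call the subalgebra generated by
$\ft$, $Y$, and $G(m,m,n)$ the {\bf trigonometric Cherednik algebra}
$\cT_{m,n}(c)$; note that we do not invert the $y_i$. The principal symbols
of the $y_i$ and $z_i$ are algebraically independent, so $\cT_{m,n}(c)$ is a
Drinfeld orbifold algebra on $\ft\oplus Y$. Its parameter is normalized, and
its Lie algebra is $\ft\ltimes Y$, with $\ft$ acting by traceless diagonal
matrices.
\end{example}

\section{Block Decomposition}\label{sec:blocks}

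In this section, we cut an arbitrary Drinfeld orbifold algebra into commuting
pieces. Let $R\subset G$ be any set of rotations stable under conjugation.
Join $g$ and $h$ in $R$ when $N_g$ and $N_h$ are not orthogonal. Let
$R_1,\dots,R_r$ be the connected components, let $M_i=\langle R_i\rangle$, and
let $V_i=\sum_{g\in R_i}N_g$. Then $M_i$ fixes $V_i^\perp$ pointwise and fixes
no nonzero vector in $V_i$. Thus
$$M:=\langle R\rangle=M_1\times\dots\times M_r,\qquad
V=V_0\oplus V_1\oplus\dots\oplus V_r,\qquad V_0:=V^M.$$

\begin{lemma}\label{lem:det}
Suppose $V\cong X\oplus X'$ as $M_i$-modules and $M_i$ acts nontrivially on
$X$ with determinant $1$. Then $M_i$ acts trivially on $X'$.
\end{lemma}
\begin{proof}
Identify $X'$ with $X^\perp$. Each $g$ in $R_i$ has rank 0 or 2 on $X$, so
$N_g$ lies in $X$ or in $X^\perp$. Now use that $R_i$ is connected.
\end{proof}

In particular, a nonzero invariant alternating form on $V_i$ is
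nondegenerate, since $M_i$ has determinant 1 on the quotient by its radical.
Any two such forms are therefore proportional.

Now let $\kappa$ be a normalized PBW parameter and take $R=R^L\cup R^C$, so
that $\kappa$ is supported on $M$. Let $P_i$ be the span of the
$V_0$-components of all $\kappa_g^L(v,w)$ with $v,w\in V_i$. The {\bf block}
$B_i$ is the subalgebra of $\cH_\kappa$ generated by $V_i$, $P_i$, and $M_i$.
We refer to~\cite[Chapter~1]{MR} for crossed products.

\begin{prop}\label{prop:blocks}
Each $B_i$ is a Drinfeld orbifold algebra for $M_i$ acting on
$V_i\oplus P_i$. The blocks commute. They generate an algebra $B$ which is
the quotient of $B_1\ot\dots\ot B_r$ by a space of central elements, namely the
kernel of $\bigoplus P_i\to V_0$. Moreover,
$\cH_\kappa=(B*\cU(\mathfrak l))*(G/M)$ with $\mathfrak l=V_0/\sum P_i$.
\end{prop}
\begin{proof}
If $g\in R_i$ and $j\ne i$, then $M_j$ centralizes $g$ and fixes $\omega_g$,
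so it fixes $u_g$. Thus $u_g\in V_0\oplus V_i$. It follows that
$(\lambda\circ\lambda)_g$ vanishes unless $g$ lies in some $M_i$, and that for
$1\neq g\in M_i$ it vanishes when an argument lies in $V_i^\perp$.
By Lemma~\ref{lem:basic}(a), the same holds for $(\partial\kappa^C)_g$.

An element of $M$ in no $M_i$ has rank at least 4, so $\kappa^C$ vanishes there
by (F3). For $1\ne g\in M_i$ and $v\in V_i^\perp$, we obtain
$$\kappa_g^C(v,x)({}^gy-y)=\kappa_g^C(v,y)({}^gx-x)\qquad(x,y\in V).$$
Since $g$ has rank at least 2, this forces $\kappa_g^C(v,\cdot)=0$.
Using also that $\kappa_1$ is $M$-invariant, we find for distinct $i,j\ge1$ that
$$\kappa(V_i,V_j)=0,\qquad \kappa(V_0,V_0)\subset\CC\oplus V_0,\qquad
\kappa(V_0,V_i)\subset V_i,$$
and that $\kappa(V_i,V_i)\subset(\CC\oplus P_i\oplus V_i)\ot\CC M_i$.

Take $v,w\in V_i$ and commute $z\in V_0$ with the relation
$[v,w]=\kappa(v,w)$. The PBW property gives, for each $g$,
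\begin{equation}\label{eq:der}
[z,\kappa_g(v,w)]=\kappa_g([z,v],w)+\kappa_g(v,[z,w]).
\end{equation}
Project to $\CC\oplus V_0$. We see that $[V_0,P_i]\subset\CC\oplus P_i$, and that
\begin{equation}\label{eq:comm}
\text{an element of $V_0$ commuting with $V_i$ commutes with $P_i$.}
\end{equation}
The same computation with $z\in V_j$ shows that $V_j$ commutes with $P_i$.
Hence $P_i$ commutes with $P_j$ by~(\ref{eq:comm}), and the blocks commute.
If $\sum p_i=0$ with $p_i\in P_i$, then $p_i=-\sum_{j\ne i}p_j$ is central in
$B_i$.

Finally, $[V_0,B]\subset B$, and $G$ normalizes the subalgebra generated by
$B$ and $V_0$. The remaining statements follow by comparing PBW bases.
\end{proof}

\section{The Lie Algebra of a Block}\label{sec:lie}

We next classify the Lie algebras that underlie blocks. Fix a block, and write
$R$, $M$, $E$, $P$ for $R_i$, $M_i$, $V_i$, $P_i$. Let $\g=E\oplus P$.
In this section, square brackets denote the Lie bracket $\pi$.

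Let $g\in R$. Invariance gives $[\g^g,N_g]\subset N_g$, and it gives
$[N_g,N_g]\subset\g^g$ because $\det g=1$. Hence
$$I_g:=N_g+[N_g,N_g]$$
is an ideal of $\g$ of dimension at most 3. The sum $\ii$ of these ideals is
$E+[E,E]$. In particular, the abelianization of $\ii$ has no nonzero
$M$-invariants.

\begin{prop}\label{prop:lie}
If $\dim E\ge3$, then one of the following holds.
\begin{itemize}
\item[(a)] $[E,E]\subset P$ and $[E,[E,E]]=0$.
\item[(b)] The space $E$ is a unimodular Lie subalgebra of dimension $3$.
\item[(c)] The data $M$, $\g$, and $\kappa^L$ are those of some $\cT_{m,n}(c)$.
\end{itemize}
\end{prop}
\begin{proof}
{\em Case 1: $\ii$ is not solvable.} Then some $I_g$ is isomorphic to
$\mathfrak{sl}_2$. An automorphism that moves this simple ideal has rank at
least 3, so $M$ preserves it. Automorphisms of $\mathfrak{sl}_2$ have
determinant 1. By Lemma~\ref{lem:det}, $E=I_g$, and (b) holds.

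\smallskip
{\em Case 2: $\ii$ is nilpotent.} Let $\ii=\ii_1\supset\ii_2\supset\cdots$ be the
lower central series. Each $[N_g,N_g]=[I_g,I_g]$ is an ideal of dimension at
most 1, so it is central in $\ii$. Thus $\ii$ is the sum of $E$ and its
center, and so $\ii^M$ is central. If $M$ acts trivially on $\ii_2/\ii_3$, then
$\ii_2=\ii_2^M+\ii_3$. Hence $\ii_3=\ii_4=0$, and (a) holds.

Otherwise, let $C$ be a nontrivial irreducible quotient of the $M$-module
$\ii_2/\ii_3$. The bracket induces a $C$-valued alternating form on
$\ii/\ii_2$. Dividing by its radical, we obtain a nondegenerate surjective
$M$-map $\beta:A\wedge A\to C$ with $A^M=0$. The spaces $A_g=(1-g)A$, for
$g\in R$, span $A$.

If $A_g\ne0$, then $\beta(A_g,A)$ is a line. Indeed, if $g$ is trivial on $C$,
then $\beta(A_g,A)=\beta(A_g,A_g)$. If not, then $g$ has rank 1 on both $A$ and
$C$, and $\beta(A_g,A)=\beta(A_g,A^g)\subset(1-g)C$.
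For a line $\ell$ in $C$, let $A_\ell$ be the sum of the $A_g$ with
$\beta(A_g,A)=\ell$. These spaces are mutually orthogonal for $\beta$.
So $A$ is their direct sum, and each nonzero $A_\ell$ has dimension at least 2.

An element of $R$ acting nontrivially on $C$ is a reflection on $A$. It
therefore preserves each nonzero $A_\ell$, and with it the line $\ell$.
Since $C$ is irreducible, $\dim C=1$. Such an element multiplies the
symplectic form $\beta$ by a scalar other than 1, so its fixed hyperplane is
isotropic. Hence $\dim A=2$ and $C=A\wedge A$.

Every element of $R$ now has determinant 1 on $A\oplus C$. By
Lemma~\ref{lem:det}, all other constituents of $\g$ are trivial. Thus
$\ii/\ii_2=A$ and $\ii_2/\ii_3=C$. The trivial module $\ii_3/\ii_4$ is a quotient
of $A\ot C\cong A^*$, so it is zero. Hence $E=\ii$ is a Heisenberg algebra,
and (b) holds.

\smallskip
{\em Case 3: $\ii$ is solvable and not nilpotent.} Let $\nn$ be its
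nilradical. The abelian Lie algebra $\ft=\ii/\nn$ acts on the graded space
$\gr\nn$ of the lower central series of $\nn$. The set $\Phi$ of nonzero
weights spans $\ft^*$. As $M$-modules, $\ii\cong\ft\oplus\gr\nn$ and $\ft^M=0$.

Suppose $g\in R$ acts nontrivially on $\ft$. Then $g$ moves a weight, so it
has rank 1 on both $\ft$ and $\gr\nn$. Hence it exchanges two one-dimensional
generalized weight spaces and fixes the others pointwise. Call such an element
a {\bf swap}. Every weight in $\Phi$ is moved by a swap, and so it occurs
exactly once in $\g$. The group $M$ induces on $\Phi$ the product of the
symmetric groups of its orbits. Therefore $\ft^*$ is the direct sum of the
spans of the orbits, each a reflection representation of a symmetric group.
Consequently, for $\alpha,\beta\in\Phi$, the sum $\alpha+\beta$ is not in
$\Phi$, and it is zero only if $\{\alpha,\beta\}$ is an orbit.

Suppose $h\in R$ acts trivially on $\ft$. Then $\ii^h$ maps onto $\ft$.
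Let $\alpha,\beta\in\Phi\cup\{0\}$ be its weights on $N_h$.
By Lemma~\ref{lem:basic}, $\theta_h=\alpha+\beta$ is zero or is a weight on
$\g^h$. The weights in $\Phi$ occur only once, so we cannot have exactly one of
$\alpha,\beta$ equal to zero. Thus both are zero, or they form an orbit.

Fix an orbit in $\Phi$, of size $n$, and let $X$ be the sum of its weight lines
and the corresponding summand of $\ft$. We have shown that every element of
$R$ has determinant 1 on $X$. By Lemma~\ref{lem:det}, this orbit is all of
$\Phi$, and $M$ acts trivially on the zero weight space of $\gr\nn$.
In particular, if $n\ge3$, then $R$ consists of swaps.

Let $g$ swap $\alpha$ and $\beta$. Some $x\in N_g$ has
$\alpha(x)=-\beta(x)\neq0$, and $\ad x$ maps $\ii$ into $I_g$. So
$I_g\cap\nn$ is two-dimensional with weights $\alpha,\beta$. By Lie's theorem
and the symmetry $g$, it is spanned by eigenvectors $y_\alpha,y_\beta$ for
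$\ii$. These eigenvectors together span an abelian ideal $Y$ of dimension $n$.
If $h\in R$ is not a swap, then $n=2$ and $I_h=N_h=Y$. Thus $\ii/Y$ is spanned
by the images of the $N_g$, and it has no invariants. But $M$ acts trivially on
$\nn/Y$, so $\nn=Y$. Since the weights on $Y$ are nonzero, the extension splits.
The splittings form an affine space, so one of them is $M$-equivariant.
Hence $\ii=\ft\ltimes Y$. If $n=2$, then (b) holds.

Let $n\ge3$. On $Y$, the group $M$ is a transitive monomial group generated by
reflections that exchange coordinate lines. After rescaling the basis, it is
$G(m,m,n)$, and $R$ is its one class of reflections. For $g=s_{12}^1$, the
restriction of $\theta_g$ to $\ft^g$ is the weight of $y_1$, which is nonzero.
By Lemma~\ref{lem:basic}, $u_g$ is a nonzero $g$-fixed vector of this weight,
so it is a multiple of $y_1+y_2$. Hence $P\subset\ii$, and invariance
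determines $\lambda$ up to a scalar. This gives (c).
\end{proof}

\section{The Structure Theorem}\label{sec:main}

We now pass from the Lie algebra of a block to the block itself. We keep the
notation of Section~\ref{sec:lie}, except that square brackets again denote
commutators. Write $u_g=u_g'+p_g$ with $u_g'\in E$ and $p_g\in P$.

\begin{lemma}\label{lem:central}
In cases {\rm(a)} and {\rm(b)} of Proposition~\ref{prop:lie}, the space $P$ is
central in the block, and $\pi(E^g,u_g')=0$ for all $g$.
\end{lemma}
\begin{proof}
In both cases $\theta_g$ vanishes on $E^g$, so $\pi(E^g,u_g)=0$. We have
$\pi(E^g,p_g)\subset E$. Also $\pi(E^g,u_g')$ lies in $P$ in case (a), and it
is zero in case (b) because $E^g$ is a line. So both spaces vanish.

The map $D=\pi(p_g,\cdot)$ on $E$ thus commutes with $M$, kills $E^g$, and
preserves $N_g$. Its trace is $\theta_g(u_g)$, which is zero by
Lemma~\ref{lem:basic}(b). Suppose $D\ne0$. Then $N_g$ is the sum of the image
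of $D$ and the orthogonal complement of its kernel, so $N_g$ is $M$-stable.
On this plane $M$ commutes with a nonscalar map, so it acts through an abelian
group. Hence $g$ is central in $M$. Then $M$ fixes $\omega_g\ot p_g$, so it has
determinant 1 on $N_g$. Lemma~\ref{lem:det} gives $E=N_g$, a contradiction.

The space $P$ is spanned by the $p_g$, together with $\pi(E,E)$ in case (a).
So $P$ commutes with $E$, and it is commutative by~(\ref{eq:comm}).
\end{proof}

The first part of the next proof follows the method that Etingof and
Ginzburg~\cite{EG} use for centers of symplectic reflection algebras.

\begin{lemma}\label{lem:center}
Suppose $\pi=0$ on $\g$ and $P$ is central. Then the block is a finite module
over its center, or else $M$ preserves a symplectic form on $E$ and $u_g'=0$
for all $g$.
\end{lemma}
\begin{proof}
Let $F$ be the filtration on the block. Its associated graded algebra is
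$A=S(\g)\#M$, with center $Z=S(\g)^M$. The group $M$ has no reflections.
Hence every derivation of $A$ is the sum of an inner derivation and an
invariant vector field (see~\cite[Section~5]{SW}). For the same reason, every
skew biderivation of $Z$ comes from an invariant polynomial bivector field.

Suppose that each homogeneous $z\in Z$ has a lift $\tilde z$ with
$[\tilde z,F_j]\subset F_{j+\deg z-d}$ for all $j$. This holds for $d=1$.
Then $\ad\tilde z$ induces a derivation $D_z$ of $A$, and
$(z,z')\mapsto D_z(z')$ is a skew biderivation of $Z$ of degree $-d$.
If it is zero, then each $D_z$ is inner. We may then correct $\tilde z$ by an
element of $F_{\deg z-d}$ and replace $d$ by $d+1$.

For $d=1$, the coefficient of the identity of $M$ in $D_z(v)$, for $v\in\g$,
shows that the bivector is $\pi$, which is zero. For $d\ge3$, it is zero by
degree. For $d=2$, it is an invariant alternating form $\omega$ on $\g$ with
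$P$ in its radical. If $\omega=0$, every $z$ lifts to a central element, and the
block is finite over its center.

Suppose $\omega\ne0$. Then $\omega$ is symplectic on $E$, by the remark after
Lemma~\ref{lem:det}. After correcting $\tilde z$ and averaging over $M$, we may
assume that $\tilde z$ commutes with $M$ and that $D_z$ is the Hamiltonian
vector field $\xi$ of $z$. Take $x,y\in N_g$ with $\omega_g(x,y)=1$, and
complete them to a basis with vectors in $\g^g$. Apply $\ad\tilde z$ to the
relation $[x,y]=\kappa(x,y)$, and compare coefficients of $g$ in degree
$\deg z-1$ modulo the ideal $(N_g)$. The lower order terms of $[\tilde z,x]$
and $[\tilde z,y]$ contribute multiples of ${}^gy-y$ and ${}^gx-x$. Therefore
$$\xi(u_g)\equiv\Big(\frac{\partial\,\xi(x)}{\partial x}
+\frac{\partial\,\xi(y)}{\partial y}\Big)u_g\pmod{(N_g)}.$$
The right side is zero, because $\xi$ is Hamiltonian and $N_g$ is
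$\omega$-orthogonal to $\g^g$. So $\omega(dz,u_g)$ vanishes on $(\g^*)^g$.
At a general point of this subspace, the differentials of invariants span the
fixed space of the stabilizer, which is $\g^g$. Thus $\omega(\g^g,u_g)=0$, and
$u_g'=0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be any finite subgroup of $\GL(V)$. Every Drinfeld orbifold algebra
for $G$ is isomorphic to a crossed product $(B*\cU(\mathfrak l))*(G/M)$, where
$B$ is a tensor product of blocks modulo central elements of degree one, as in
Proposition~\ref{prop:blocks}. Each block is
\begin{itemize}
\item[(i)] a symplectic reflection algebra as in Example~\ref{ex:sra}, or
\item[(ii)] a potential algebra as in Example~\ref{ex:pot}, or
\item[(iii)] a trigonometric Cherednik algebra $\cT_{m,n}(c)$, or
\item[(iv)] a finite module over its center, with $\pi=0$.
\end{itemize}
\end{thm}
\begin{proof}
By (F2) and Proposition~\ref{prop:blocks}, it remains to identify one block.

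Suppose first that $E$ has a basis $x,y$. Then $[x,y]=\sum f_gg$, where the
$f_g\in\CC\oplus P$ span $P$ modulo constants. By~(\ref{eq:der}),
$[z,f_g]=\tr(\ad z|_E)f_g$ for $z\in\CC\oplus P$. Taking $z=f_g$ shows that
these traces vanish. So $P$ is commutative and acts on $E$ by commuting
traceless matrices, which span at most a line. If they are all zero, we have
(i). Otherwise $P=\CC z\oplus P'$ with $P'$ central. Then we have (ii), with
$U=E\oplus\CC z$ and $q_g=\int_0^zf_g\,dz$, after adding to $q_1$ the element of
$S^2(E)\cong\mathfrak{sl}(E)$ given by $\ad z$.

Now let $\dim E\ge3$ and consider the cases of Proposition~\ref{prop:lie}.

In case (a), $P$ is central. If $\pi\ne0$, some component of $\pi$ is a
symplectic form on $E$. It is nondegenerate on $E^g$, so $u_g'=0$ by
Lemma~\ref{lem:central}. If $\pi=0$, then Lemma~\ref{lem:center} gives either
(iv) or the same conclusion. When all $u_g'$ vanish, we have
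$2\partial\kappa^C=\lambda\circ\lambda=0$. Then (F3) and the uniqueness of the
invariant alternating form on $E$ give (i).

In case (b), $P$ is central and $M\subset\SL(E)$. The bracket $\pi$ comes from
a quadratic form $q_1$, and $\lambda_g$ comes from a polynomial $q_g$ obtained
by integrating $u_g$ along the axis of $g$. By Example~\ref{ex:pot}, $\kappa^L$
is itself a PBW parameter. Hence $\partial\kappa^C=0$. By (F3), $\kappa^C$ comes
from linear terms in the $q_g$, and we have (ii).

In case (c), let $a$ be the difference between $\kappa^C$ and the constant
parameter of $\cT_{m,n}(c)$. Then $\partial a=0$ and $a\circ\kappa^L=0$.
The $\fS_n$-invariant alternating forms on $\ft\oplus Y$ are the multiples of
$\varepsilon\pi$, where $\varepsilon(y_i)=1$ and $\varepsilon(\ft)=0$. This form
is $M$-invariant only if $m=1$. In that case, adding one constant to all the
$y_i$ changes $\kappa^C$ by an arbitrary multiple of $\varepsilon\kappa^L$.
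So we may assume $a_1=0$. Then $a\circ\pi=0$ by (F4), and~(\ref{eq:api}) shows
that $a$ is supported on rotations with $\theta_g=0$. A rotation in $M$ is
either some $s_{ij}^\zeta$ or a diagonal matrix with two nontrivial entries.
On $\ft^g$, the function $\theta_g$ is then one weight or the sum of two, and
it is nonzero since $n\ge3$. Hence $a=0$, and we have (iii).
\end{proof}

\begin{cor}\label{cor:loa}
Each block of a Lie orbifold algebra is a Drinfeld Hecke algebra, a
symplectic reflection algebra in which $t$ is a central variable, or a Lie
orbifold algebra on a unimodular Lie algebra of dimension three.
\end{cor}
\begin{proof}
Here $\lambda=0$, so $\g=E+\pi(E,E)$, and case (c) of
Proposition~\ref{prop:lie} does not occur. If $\pi\ne0$, then $\dim P=1$ when
$\dim E=2$ and in case (a), while $P=0$ in case (b). The statement now follows
from the proof of the theorem.
\end{proof}

\section{Irreducible Actions}\label{sec:irr}

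We now ask which irreducible groups admit a nonzero $\lambda$. Call a rotation
$g$ {\bf linear} if there is a nonzero $u\in V^g$ with
\begin{equation}\label{eq:star}
{}^zu=\det(z|_{N_g})\,u\qquad\text{for all $z$ in the centralizer $Z(g)$.}
\end{equation}
These are exactly the rotations in the support of some invariant $\lambda$.
Condition~(\ref{eq:star}) persists if we pass to a subgroup containing $g$ and
project $u$ to a submodule. A group with a linear rotation contains no scalars
other than 1.

Until Theorem~\ref{thm:irr}, $G$ is irreducible of degree $n$, $R$ is one
conjugacy class of linear rotations, and $M=\langle R\rangle$. As in
Section~\ref{sec:blocks}, $V=V_1\oplus\dots\oplus V_r$, where now $V_0=0$ and $G$
permutes the $V_i$ transitively. If $g\in R_i$, then $u\in V_i$, so
$\dim V_i\ge3$. The stabilizer of $V_i$ induces an irreducible group on $V_i$
in which $R_i$ is a connected class of linear rotations.

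We say that an element {\bf rescales} a vector if it multiplies it by a scalar
other than 1. We use the Shephard-Todd classification as in~\cite{LT}.

\begin{lemma}\label{lem:refl}
Let $W$ be an irreducible reflection group of rank $d$.
\begin{itemize}
\item[(a)] If $d\geq3$, then for each root $\alpha$, every normal subgroup
$X\ne1$ contains an element rescaling $\alpha$.
\item[(b)] Let $d=2$, and let $s$ be a reflection normalizing $W$ whose root
is rescaled by no element of $W$. Then $W=G(m,m,2)$ with $m$ odd, its
normalizer is $\CC^*W$, and $-s$ is a reflection in $W$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume that $X$ is minimal and not scalar. If $W=G(m,p,d)$ with
$m>1$, then $X$ is diagonal. It therefore contains all permutations of some
$(\zeta,\zeta^{-1},1,\dots,1)$ with $\zeta\neq1$, and a permutation of
$(\zeta,\zeta,\zeta^{-2},1,\dots,1)$ rescales $\alpha$. If $W$ is primitive,
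then $X$ is a product of nonabelian simple groups. So $W$ is $\fS_{d+1}$,
$G_{23}$, $G_{24}$, $G_{33}$, $G_{35}$, or $G_{36}$, and $X=W\cap\SL_d$.
In these groups all reflections have order 2, and each root is orthogonal to
another. The product of the two reflections negates $\alpha$.

(b) The only irreducible reflection groups of rank 2 without scalars are the
groups $G(m,m,2)$ with $m$ odd. Their automorphisms that preserve the
representation are inner, so the normalizer is $\CC^*W$. Write $s=\zeta x$ with
$x\in W$. The root of $s$ is an eigenvector of $x$, hence fixed by $x$.
Thus $x$ is a reflection and $\zeta=-1$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose $R$ is connected and $V$ is a sum of $k\ge2$ irreducible $M$-modules
of dimension $d$. Then $(k,d)=(3,1)$ and $M$ is a Klein four-group, or
$(k,d)=(2,2)$, or $(k,d)=(2,3)$ and $M\cong G(m,m,3)$.
\end{lemma}
\begin{proof}
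Write $V=U_1\oplus\dots\oplus U_k$ orthogonally. Since $R$ is a connected
class, each of its elements acts as a reflection on exactly two summands; we
say that it {\em joins} them. The resulting graph is connected. The images
$W_a\subset\GL(U_a)$ of $M$ are irreducible reflection groups, all of the same
type by Clifford's theorem. If $k\ge3$, no two summands are isomorphic, since
two such would form a component of the graph. In that case $G$ acts
transitively on the vertices, so each has at least two neighbors.
Let $g\in R$ join $U_1$ and $U_2$, with roots $\alpha_1$ and $\alpha_2$.

If $d=1$, then $M$ is abelian, and~(\ref{eq:star}) gives a relation
$\chi_1\chi_2=\chi_3$ among the characters of three summands. An element of $R$
that moves one of these must move two, so $k=3$. The three relations of this
form give $\chi_a^2=1$.

Let $d\ge2$. For a neighbor $b$ of $a$, let $W_{ab}$ be the normal subgroup of
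$W_a$ generated by the elements joining $U_a$ and $U_b$. Its roots span $U_a$.
We claim that $u\in U_1\oplus U_2$. Assume $k\ge3$. If $W_{ab}$ commutes with
$W_{ab'}$, then the roots of each are eigenvectors for the other, so both are
abelian. Since $W_a$ is not abelian, two of these subgroups fail to commute.
A commutator then gives a nontrivial element of $M$ that acts only on $U_a$.
Such elements form a normal subgroup with no fixed vectors in $U_a$, and for
$a\geq3$ they fix $u$ by~(\ref{eq:star}). This proves the claim.

We may thus assume that $u$ has a nonzero component $u_1$ in $U_1$. Let $X$ be
the image in $W_2$ of the kernel of $M\to W_1$. An element of this kernel
that preserves the line $\CC\alpha_2$ commutes with $g$ and fixes $u_1$.
So by~(\ref{eq:star}), no element of $X$ rescales $\alpha_2$.

Suppose $k\ge3$. Then $X\supset W_{2b}$ for some $b\ne1$, so $d=2$ by
Lemma~\ref{lem:refl}(a). The group $D=W_{2b}$ is irreducible, since otherwise it
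would be a product of two equal cyclic groups and would contain scalars.
By Lemma~\ref{lem:refl}(b), $D$ is dihedral of twice odd order and $-g|_{U_2}$ is
a reflection in $D$. Hence $R$ consists of involutions, and $W_2=\pm D$.
This group, and so also $W_1$, has two classes of reflections, exchanged by
negation. Now $U_1$ has a neighbor $U_{b'}\ne U_2$, and $W_{1b'}$ contains one
of these classes. So some $z\in M$ acts as $\pm g$ on $U_1$ and trivially on
$U_2$. It commutes with $g$ and has opposite eigenvalues on $\alpha_1$ and
$u_1$, contradicting~(\ref{eq:star}).

So $k=2$. Suppose $d\ge3$. Then $X=1$ by Lemma~\ref{lem:refl}(a). Thus $M$ is
faithful on $U_1$, and also on $U_2$ because $|W_1|=|W_2|$. A central element
of $M$ acts by scalars $\zeta_1,\zeta_2$ with $\zeta_1=\zeta_1\zeta_2$, so it is
trivial. If $d=3$, this forces $M\cong G(m,m,3)$. If $d\ge4$, then $W_1$ is
$W(E_6)$, $G(m,m,d)$ with $m\ge2$, or $\fS_{d+1}$, and $R$ is the set of all its
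reflections. Every other reflection that commutes with $g$ is trivial on
$N_g$, so it fixes $u_1$. We exclude the three groups in turn.

For $W(E_6)$, this forces $u_1=0$. For $G(m,m,d)$, take $g=(12)$; then $u_1$ is
a multiple of $e_1+e_2$. A diagonal element commuting with $g$ has equal
eigenvalues on $u_1$ and $\alpha_1$, so it fixes $\alpha_2$. This contradicts
Lemma~\ref{lem:refl}(a) for $W_2$. For $\fS_{d+1}$, we have $V=U_1\ot\CC^2$.
The group $G$ preserves the class of transpositions, so it induces inner
automorphisms of $M$. Hence $G=M\times\Gamma$ with $\Gamma$ irreducible on
$\CC^2$. But then $\Gamma\subset Z(g)$ has no eigenvector in $V$.
\end{proof}

\begin{lemma}\label{lem:same}
All classes of linear rotations in $G$ give the same decomposition
$V=V_1\oplus\dots\oplus V_r$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to show that each linear rotation $h$ has $N_h$
inside some $V_i$. Since $\dim V_i\ge3$, the element $h$ preserves every $V_i$.
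Suppose it acts as a reflection on both $V_1$ and $V_2$. A vector
satisfying~(\ref{eq:star}) for $h$ is fixed by $M_i$ for $i\ge3$, so we may
assume that it has a nonzero component in $V_1$. Then no element of $M_2$
rescales the root $\alpha$ of $s=h|_{V_2}$.

Let $U$ be the span of the $M_2$-orbit of $\alpha$, and let $W$ be generated by
the $M_2$-conjugates $s'$ of $s$. Each $s's^{-1}$ lies in $M_2$. So no such
$s'$ has a root orthogonal to $\alpha$, and $W$ is irreducible on $U$.
Lemma~\ref{lem:refl}(a), applied to $W\cap M_2$, gives $\dim U\le2$. Since $M_2$
does not fix $\alpha$, we have $\dim U=2$.

Apply Lemma~\ref{lem:split} to $V_2$. The Klein four-group would contain an
element acting as $-1$ on $U$, so $V_2=U\oplus U'$ with two irreducible planes.
By Lemma~\ref{lem:refl}(b), $M_2$ acts on each as a dihedral group of twice odd
order, and $s|_U=-g|_U$ for some $g\in R_2$. Then $h$ commutes with $g$, fixes
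$N_g$ pointwise, and negates $U^g$. Hence the vector $u$ for $g$ lies in $U'$.
A product of two elements of $R_2$ has odd order, so $R_2$ is a single class in
$M_2$. The stabilizer of $V_2$ is therefore $M_2Z(g)$. It preserves the span
$U'$ of the $M_2$-orbit of $u$, contradicting its irreducibility.
\end{proof}

\begin{lemma}\label{lem:imprim}
If $R$ is connected and $n\ge7$, then $G$ is primitive.
\end{lemma}
\begin{proof}
Suppose not, and choose a system of imprimitivity with the least number
$k\ge2$ of summands. Then $G$ induces a primitive permutation group $\bar G$ on
them. By Lemma~\ref{lem:split}, $M$ is irreducible, so $g\in R$ moves a summand.
Hence the summands are planes or lines.

{\em Planes.} Here $k\ge4$, and $g$ is an involution that exchanges two planes
and is trivial on the rest. So $\bar G=\fS_k$. Identify the planes by means of
$k-1$ conjugates of $g$. Then $G=K\rtimes\fS_k$ with $K$ block diagonal and
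$g=(12)$. The group $K_1$ of first entries of $K$ is irreducible. Let
$$\Gamma=\{\gamma\in\GL_2\mid(\gamma,\gamma^{-1},1,\dots,1)\in K\}.$$
For $x\in K$, the commutator with $g$ shows that $\gamma=x_1x_2^{-1}\in\Gamma$.
Thus $\Gamma\ne\{1\}$, or the diagonal plane would be invariant. Also
$(1,\gamma,\gamma^{-1},1,\dots,1)x$ commutes with $g$. So $K\cap Z(g)$ maps onto
$K_1$. Hence $K_1$ normalizes $\Gamma$, and $\Gamma$ has no common fixed vector.
The elements with entries $\gamma,\gamma^{-1}$ in two positions beyond the second
fix $u$, so $u=(w,w,0,\dots,0)$. Then $w$ is an eigenvector for $K_1$, a
contradiction.

{\em Lines.} Let $J$ be the set of coordinates on which $g$ acts nontrivially,
so $|J|\le4$. A primitive permutation group of degree $n\ge7$ with a nontrivial
element moving at most four points contains $\fA_n$, or is $\GL_3(2)$ of degree
7, or is $\mathrm{AGL}_3(2)$ of degree 8 (Jordan; see~\cite[Section~3.3]{DM}).
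In the last two cases, the element is a double transposition.

Let $\Delta$ be the diagonal subgroup of $G$. If $\Delta=1$, then $V$ is induced
from a linear character of a point stabilizer in $\bar G$. Except for
$\GL_3(2)$, such characters extend to $\bar G$, and $V$ is reducible.
For $\GL_3(2)$, involutions have trace $-1$ in the irreducible module of degree
7, so they are not rotations. Hence $\Delta\ne1$.

For a prime $p$ dividing $|\Delta|$, the $p$-torsion $\Delta_p$ is a nonzero
submodule of the permutation module $\mathbb F_p^n$ that does not contain the
constant vectors. For the groups above, such a submodule consists of all
vectors with sum zero, with one exception: for $\GL_3(2)$ and $p=2$, it may be
the space of linear functions on the Fano plane. Suppose some $\Delta_p$
contains all vectors with sum zero. Its elements supported off $J$ fix $u$, so
$u$ is supported on $J$. An element equal to a scalar $\zeta\ne1$ on $J$ then
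gives $\zeta=\zeta^2$ in~(\ref{eq:star}), a contradiction.

In the remaining case, $\Delta$ is a 2-group, $\Delta_2$ is the space of linear
functions, and $J$ is the complement of a line. The subgroup $\Delta_J$
supported on $J$ has a unique involution $-1_J$, so it is cyclic. The
stabilizer of $J$ induces $\fS_4$ on $J$, and $\fA_4$ must centralize this cyclic
group. So $\Delta_J$ is scalar on $J$. It has no element of order 4, since the
product of its conjugates for three concurrent lines would be an involution
supported on six points. Thus $\Delta_J=\{\pm1_J\}$.

Applying~(\ref{eq:star}) to $-1_J$ shows that $u$ vanishes on $J$. Let $g',g''$
be conjugates of $g$ that induce the other two double transpositions of $J$.
Then $gg'g''=\pm1_J$, so $gg'$ is an involution and $g'\in Z(g)$. But $g'$ fixes
$u$ and has determinant $-1$ on $N_g$, a contradiction.
\end{proof}

We write $S^\mu$ for the Specht module of a partition $\mu$.

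\begin{lemma}\label{lem:prim}
The primitive groups containing a linear rotation are $\fA_{n+1}$ and
$\fS_{n+1}$ on $S^{(n,1)}$ for $n\ge4$, the group $\fS_5$ on $S^{(2,1,1,1)}$ and
on $S^{(2,2,1)}$, and $\fA_5$ and $\PSL_2(7)$ in dimension $3$.
\end{lemma}
\begin{proof}
Let $G$ be primitive. Then $R$ is connected. Abelian normal subgroups of $G$
are scalar, hence trivial. So a minimal normal subgroup $T$ is a product of
nonabelian simple groups. Write $V=U\ot U'$, where $U$ is an irreducible
$T$-module, so $\dim U\ge3$. An element of rank 2 must be scalar on $U'$.
If $\dim U'>1$, then $M$ is reducible and $n\ge6$. By Lemma~\ref{lem:split}, $M$
is then solvable, which is impossible. So $T$ is irreducible.

If $T$ is not simple, then $V$ is a tensor product of factors of dimension at
least 3. A nonscalar element preserving each factor has rank at least 3. An
element permuting the factors has trace of absolute value at most $n/3<n-4$,
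whereas a rotation has trace at least $n-4$. So $T$ is simple, and
$G\subset\operatorname{Aut}T$.

If a primitive group of degree $n>10$ has an irreducible simple normal subgroup
$T$ and an element of rank 2, then $T=\fA_{n+1}$. This is due to Huffman and
Wales (see~\cite{Hu,Wa} and~\cite[Section~7]{GS}). The irreducible
representations of simple groups of degree at most 10 are listed in~\cite{HM}.
Their character tables~\cite{Atlas} show that $G$ can contain a rotation only
if $(T,n)$ is $(\fA_{n+1},n)$ or one of
\begin{gather*}
(\fA_5,3),\ \ (\PSL_2(7),3),\ \ (\fA_5,5),\ \ (\PSL_2(7),6),\ \ (\PSL_2(11),5),\\
(U_3(3),7),\ \ (U_4(2),5),\ \ (U_4(2),6),\ \ (\mathrm{Sp}_6(2),7).
\end{gather*}
Rotations outside $T$ occur only for $\fS_5$ and $\fS_6$ in degree 5.
We test~(\ref{eq:star}) in each case.

{\em Degree 3.} The centralizer of a rotation of order at least 3 fixes its
axis. The centralizer of an involution acts on its axis by a character of order
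2, which equals $\det|_{N_g}$. So all rotations are linear.

{\em The groups $\fA_{n+1}$.} The rotations in $T$ are the 3-cycles and the
double transpositions. For $g=(123)$, the solutions of~(\ref{eq:star}) in $T$
are spanned by the projection $u_1$ of $e_1+e_2+e_3$, together with
$u_2=e_4-e_5$ if $n=4$. For $g=(12)(34)$, the element $(13)(24)$ forces $u$ to
be a multiple of $u_3=e_1+e_2-e_3-e_4$. This is a solution if $n=4$, and
$(12)(56)$ excludes it if $n\ge5$. For $\fS_{n+1}$, only $u_1$ survives in
$S^{(n,1)}$, and only $u_2,u_3$ survive in its sign twist. Triple transpositions
are rotations in the sign twist for $n=5$, but there $Z(g)$ is irreducible on
$V^g$.

{\em The group $\fA_5$ in degree 5.} This group is monomial, so $G=\fS_5$.
The module $S^{(3,2)}$ restricts to $S^{(2,2)}\oplus S^{(3,1)}$ on $\fS_4$.
By the calculation with $u_3$, double transpositions are linear only in the
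sign twist $S^{(2,2,1)}$, with one line of solutions. The other rotations are
the transpositions on $S^{(3,2)}$. For these, $\fS_3\subset Z(g)$ acts by the
sign on $\det N_g$ and by permutations on $V^g$, so they are not linear.

{\em The group $\PSL_2(7)$ in degree 6.} This lies in $\fA_7$, and its rotations
are double transpositions. With suitable numbering it contains the three
permutations used above, so they are not linear.

{\em The groups $\PSL_2(11)$ and $U_3(3)$.} The rotations are involutions. In
$\PSL_2(11)$, the centralizer is dihedral of order 12, and $V$ is the sum of the
trivial module and two irreducible planes, one of which is $N_g$. In $U_3(3)$,
the derived subgroup $\SL_2(3)$ of the centralizer has no fixed vector: the
character has values $7,3,1,-2,0$ on its elements of order $1,2,4,3,6$.
In both cases~(\ref{eq:star}) fails.

{\em The last three groups.} These are $W\cap\SL(V)$ for $W=G_{33}$, $W(E_6)$,
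and $W(E_7)$. A rotation $g=s_1s_2$ has type $A_1^2$ or $A_2$. In the first
case, let $\beta$ be a root orthogonal to $N_g$. Then $s_1s_\beta$ forces
$u\in\CC\beta$, and there are at least two such root lines. In the second case,
for $E_6$ and $E_7$ the roots orthogonal to $N_g$ have type $A_2^2$ and $A_5$,
and the even part of their Weyl group forces $u=0$. For $G_{33}$, we may take
$g=(\zeta,\zeta^2,1,1,1)$, with $\zeta^3=1$, in the parabolic subgroup
$G(3,3,4)$. Then $(1,1,\zeta,\zeta^2,1)$ forces $u\in\CC e_5$, and
$(\zeta,1,\zeta^2,1,1)$ forces $u=0$.
\end{proof}

\begin{thm}\label{thm:irr}
Let $G$ act irreducibly, and let $\kappa$ be a normalized PBW parameter with
$\kappa^L\ne0$. Then $\cH_\kappa=\cU(\g)\#G$ for a semisimple Lie algebra $\g$, or
$V=V_1\oplus\dots\oplus V_r$, where $G$ permutes the summands transitively and
$\kappa^L$ is a direct sum of parameters on the $V_i$. In the second case, with
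$n=\dim V_i$, one of the following holds.
\begin{itemize}
\item[(a)] $3\le n\le6$.
\item[(b)] $n\geq7$, and the stabilizer of $V_i$ acts as $\fA_{n+1}$ or $\fS_{n+1}$
on $S^{(n,1)}$. The algebra $\cH_\kappa$ is a crossed product of a finite group
with the $r$-th tensor power of a Drinfeld orbifold algebra for $\fA_{n+1}$ on
$S^{(n,1)}$.
\end{itemize}
\end{thm}
\begin{proof}
Suppose $\pi\neq0$. The radical and the derived algebra of $\g=(V,\pi)$ are
$G$-stable, so $\g$ is semisimple. If $R^L\cup R^C$ is empty, then $\kappa^C$ is an
invariant Lie algebra 2-cocycle. It is the coboundary of an invariant linear
form, so it is zero. Otherwise $V_0=0$, and each space $V_i$ of
Section~\ref{sec:blocks} is a semisimple ideal. By Proposition~\ref{prop:lie},
it is $\mathfrak{sl}_2$, and (a) holds.

Suppose $\pi=0$. By Lemma~\ref{lem:same}, all classes in $R^L$ give one
decomposition of $V$, and $\lambda$ splits along it. If $n\ge7$, then
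Lemmas~\ref{lem:imprim} and~\ref{lem:prim} identify the stabilizer, and $R^L$
consists of the 3-cycles on the summands. A rotation $h$ that acts nontrivially
on two summands is a transposition on each. It then commutes with a double
transposition of determinant $-1$ on $N_h$, so $h\notin R^C$. Hence the $V_i$
give the blocks of $\cH_\kappa$, with $M_i=\fA_{n+1}$, and
Proposition~\ref{prop:blocks} applies.
\end{proof}

\section{Applications to Primitive Groups}\label{sec:prim}

We finish by showing that every linear parameter found in
Lemma~\ref{lem:prim} occurs. By (F4), only the last equation in (F1) is at
issue, and we solve it by symmetry. For $\alpha=\sum\alpha_gg$, write
$\alpha^*=\sum\alpha_gg^{-1}$.

\begin{lemma}\label{lem:sym}
Let $\lambda$ be invariant and as in~(\ref{eq:norm}). Suppose
${}^\phi\lambda^*=\lambda$ for some $\phi\in\GL(V)$ of finite order normalizing $G$.
Then there is an invariant constant $b$, supported on $M^L$, with
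$\lambda\circ\lambda=2\partial b$, such that $o=b\circ\lambda$ satisfies
${}^\phi o^*=-o$. Moreover, $o_g$ is divisible by the volume form of $N_g$, and
$o_g=0$ unless $\det g=1$.
\end{lemma}
\begin{proof}
We use Positselski's dual form of the PBW conditions~\cite{Po}. Let $d$ be the
odd derivation of $\Lambda=\bigwedge(V^*)\#G$ that vanishes on $G$ and satisfies
$d\xi=\sum_g\xi(u_g)\omega_g\,g$ for $\xi\in V^*$. It is well defined because
$\omega_g\wedge({}^g\xi-\xi)=0$. View an invariant constant $b$ as an element of
$\Lambda$. Then $\lambda\circ\lambda=2\partial b$ is equivalent to
$d^2=[b,\,\cdot\,]$, and $b\circ\lambda=-2\,db$.

Since $d$ commutes with $d^2$, the element $db$ anticommutes with $V^*$. That
is, $o_g\wedge({}^g\xi-\xi)=0$ for all $\xi$, which gives the divisibility.
Invariance of $o_g$ under $g$ then gives the condition on $\det g$.

On invariant elements, $*$ is the graded anti-automorphism of $\Lambda$ that
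fixes $V^*$ and inverts group elements. So if $(\lambda,b)$ solves
$d^2=[b,\,\cdot\,]$, then so does $(\lambda^*,-b^*)$, with $o$ replaced by $-o^*$.
By (F4), the invariant solutions $b$ supported on $M^L$ form a nonempty affine
space. The map $b\mapsto-{}^\phi b^*$ acts on it with finite order. Choose a
fixed point.
\end{proof}

\begin{thm}\label{thm:prim}
A primitive group has a Drinfeld orbifold algebra other than Drinfeld Hecke
algebras and the algebras $\cU(\g)\#G$ only if it appears in the table below.
In each row, the linear parts of normalized PBW parameters form a vector space
of dimension $l$. For each linear part, the possible constant parts form an
affine space of dimension $c$.
$$\begin{array}{llcc}
G&V&l&c\\ \hline
\fS_{n+1}\ (n\ge4),\ \ \fA_{n+1}\ (n\ge5)\quad&S^{(n,1)}&1&1\\
\fA_5&\text{dimension }3\quad&5&3\\
\PSL_2(7)&\text{dimension }3&3&2\\
\fA_5&S^{(4,1)}&3&1\\
\fS_5&S^{(2,1,1,1)}&2&1\\
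\fS_5&S^{(2,2,1)}&1&0
\end{array}$$
\end{thm}
\begin{proof}
If $\pi\ne0$ and $\cH_\kappa\ne\cU(\g)\#G$, the proof of Theorem~\ref{thm:irr} gives
$V=\mathfrak{sl}_2$, so $G=\fA_5$. If $\pi=0$ and $\lambda\ne0$, then
Lemma~\ref{lem:prim} applies.

In dimension 3, the normalized PBW parameters are exactly those of
Example~\ref{ex:pot}, as in case (b) of the proof of Theorem~\ref{thm:main}.
Each class of rotations contributes a quadratic term to the potential, and each
class of order at least 3 also contributes a linear term. The classes have
orders $2,3,5,5$ in $\fA_5$ and $2,3,4$ in $\PSL_2(7)$. Only $\fA_5$ has an
invariant quadratic form $q_1$. This gives the two rows.

In the other rows, $G$ is orthogonal, and there are no nonzero invariant maps
from $V\wedge V$ to $V$ or to $\CC$. The proof of Lemma~\ref{lem:prim} shows that
the invariant $\lambda$ form a space of dimension $l$. We claim that one
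orthogonal map $\phi$ satisfies ${}^\phi\lambda^*=\lambda$ for all of them.
Conjugation by $(12)(45)$ shows that $*$ negates the parameter given by $u_1$ and
fixes the one given by $u_2$. It also fixes any parameter supported on
involutions. So we may take $\phi=-1$ in the first row, $\phi=-(12)$ in the fourth,
and $\phi=1$ in the last two.

Choose $b$ and $o$ as in Lemma~\ref{lem:sym}. Orthogonal maps of odd rank have
determinant $-1$, so $o$ is supported on rotations and the identity. The
component $o_1$ vanishes: there is no invariant 3-form on $S^{(n,1)}$, and
$o_1=-o_1$ when $\phi=1$. For a rotation, $o_g=\omega_g\wedge\eta_g$ with
$\eta_g\in(V^g)^*\cong V^g$. Then $\sum(\omega_g\ot\eta_g)g$ is one of the invariant
linear parameters, so the claim gives ${}^\phi o^*=o$. Hence $o=0$, and
$\lambda+b$ is a PBW parameter.

By (F3) and (F4), the other constant parts are the sums $b+a$, where $a$ is any
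Drinfeld Hecke parameter. Only the class of 3-cycles supports such a parameter,
and 3-cycles are not rotations on $S^{(2,2,1)}$.
\end{proof}

The algebras for $\fS_{n+1}$ in the first row are close relatives of those found
by Foster-Greenwood and Kriloff~\cite{FK1} for the permutation representation.
Our last example shows that the bound in Theorem~\ref{thm:irr} cannot be
lowered.

\begin{example}\label{ex:six}
Let $\zeta$ be a primitive eighth root of unity, and let $\Gamma\subset\GL_2$ be
generated by $\operatorname{diag}(\zeta,-\zeta)$. Let $V=(\CC^2)^3$. Let $G$ be
generated by the triples in $\Gamma^3$ with product 1, the permutations of the
three planes, and the map $\tau$ that exchanges the two coordinates in every
plane. The six coordinate characters of the diagonal subgroup are distinct, so
$G$ is irreducible.

Take $g=(12)$ and $u=(0,0,e_1-e_2)$. The centralizer of $g$ is generated by $g$,
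$\tau$, and the elements $(\gamma,\gamma,\gamma^{-2})$. Since $\gamma^{-2}$ is the
scalar $\det\gamma$, condition~(\ref{eq:star}) holds. The class of $g$ is
connected. It generates $G(8,8,3)$, acting on the sum of two Galois conjugate
reflection representations. Every element of this subgroup has even rank, and
its rotations are involutions. So $\lambda^*=\lambda$, and in Lemma~\ref{lem:sym}
with $\phi=1$ we have $o^*=o$. Hence $o=0$. We obtain a Drinfeld orbifold algebra
in dimension six whose linear part does not split and whose group is solvable.
\end{example}

\end{document}
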